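\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Coloring Low Threshold Rank Graphs via Hoffman's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hsieh~\cite{Hsi25}: if a regular,
almost $3$-colorable graph has at most $r$ random walk eigenvalues above
$\eps$, then a $\frac12-O(\eps)$ fraction of its vertices can be properly
$3$-colored efficiently. The proof uses no Sum-of-Squares hierarchy,
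conditioning or information theory, and it lowers the running time from
$n^{O(r/\eps^2)}$ to $n^{O(r/\eps)}$.

The argument behind Hoffman's bound shows that the natural quadratic program
for coloring such a graph is nearly convex. We make it convex by guessing the
colors of $O(r/\eps)$ vertices, solve it, and round at $1/2$.
\end{abstract}

\section{Introduction}

Polynomial-time algorithms for coloring a $3$-colorable graph have needed
$n^{\Omega(1)}$ colors ever since the first one, due to
Wigderson~\cite{Wig83}. A recent preprint brings the exponent down to
$0.1537$~\cite{DKYY26}. Much more is possible under spectral assumptions.
The earlier results of this kind restrict the negative eigenvalues of the
random walk matrix~\cite{AG11,DF16}. Bafna, Hsieh and Kothari~\cite{BHK25}
showed that a small second eigenvalue is already enough to find an independent
set of linear size in an almost $3$-colorable graph, whereas with $4$ colors
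this task is Unique Games hard.

Hsieh~\cite{Hsi25} then treated graphs of \emph{low threshold rank}, in which
a few eigenvalues may be large and positive, and showed how to color almost
half of the vertices. By a result of Buhai, Hua, Steurer and
V\'ari-Kakas~\cite{BHSV25}, beating one half is Unique Games hard. Hsieh's
proof, the only one we know of, rounds a high-degree Sum-of-Squares relaxation.
It conditions a pseudo-distribution until the average mutual information is
small~\cite{BRS11,RT12}, passes to covariances by Pinsker's inequality, and
transfers the bound to the edges by a local-to-global inequality. The purpose
of this note is to show that these steps can be avoided.

\subsection{Our results}

\paragraph{3-coloring.}
By a \emph{proper $q$-coloring on $m$ vertices} we mean $q$ disjoint
independent sets of total size $m$. An $n$-vertex graph is
\emph{$\delta$-almost $3$-colorable} if it has a proper $3$-coloring on at
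least $(1-\delta)n$ vertices. The eigenvalues of a graph are those of its
random walk matrix.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$, $\delta\in[0,1]$ and $r\ge1$. Suppose that $G$ is a regular
$\delta$-almost $3$-colorable graph on $n$ vertices, and that at most $r$ of its
eigenvalues exceed $\eps/10$. Then a proper $3$-coloring on at least
$(\frac12-\eps-6\delta)n$ vertices can be found deterministically in time
$n^{O(r/\eps)}$.
\end{theorem}

This implies the main theorem of~\cite{Hsi25}, which has eigenvalue threshold
$\eps/100$, colors $(\frac12-\eps-O(\delta))n$ vertices, and takes time
$n^{O(r/\eps^2)}$.

\paragraph{Large independent set.}
The same algorithm, run with one color, recovers the second theorem
of~\cite{Hsi25}. There the threshold is $\eps^5/100$ and the time is
$n^{O(r/\eps^{10})}$.

\begin{theorem}\label{thm:is}
Let $\eps,\delta\in(0,1)$ and $r\ge1$. Suppose that $G$ is a regular graph on $n$
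vertices with an independent set of size at least $(\frac12-\delta)n$, and that
at most $r$ of its eigenvalues exceed $\eps^2/32$. Then an independent set of
size at least $(\frac12-2\delta-\eps)n$ can be found deterministically in time
$n^{O(r/\eps^5)}$.
\end{theorem}

\subsection{Brief overview}

Let $A$ be the random walk matrix. We work with fractional colorings
$p\in\R^{n\times3}$ from the basic linear programming relaxation, and score them
by $\val(p)=\sum_{u,\sigma}p_{u\sigma}-\tr(p^\top Ap)$. A proper coloring of
the whole graph has value $n$. There are three steps.

First, the entries of $p$ above $1/2$ properly color at least
$2\val(p)-\frac32n$ vertices (Lemma~\ref{lem:round}). So it is enough to find
$p$ of value close to $n$.

Second, $\val$ would be concave if $A$ were positive semidefinite. It is enough
that $A+D+R\succeq0$, where $D\succeq0$ is diagonal with $\tr D\ll n$ and
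$R\succeq0$ has bounded trace. Adding $D$ changes the value little, and the
effect of $R$ can be cancelled by guessing a few colors (Lemma~\ref{lem:opt}).

Third, such $D$ and $R$ exist (Lemma~\ref{lem:hoffman}). Low threshold rank is an
\emph{upper} bound on $A$ in the semidefinite order. A $3$-coloring gives a
positive semidefinite matrix that equals $-1$ on every edge, and multiplying
entrywise by it turns the upper bound into a \emph{lower} bound. The algorithm
does not know the coloring, but it can find a suitable pair $(D,R)$ with one
semidefinite program of polynomial size.

\paragraph{Sources of the ideas.}
Rounding at $1/2$ is used in~\cite{BHK25,Hsi25}, and Lemma~\ref{lem:round} is a
color-by-color form of Hsieh's observation that two unconcentrated distributions
on three colors must overlap. Solving a quadratic program by guessing its few
nonconvex directions goes back to Vavasis~\cite{Vav92}. Anderson, Hopkins,
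Rajaraman and Steurer~\cite{AHRS25} used that approach to replace
Sum-of-Squares for Max-Cut and 2CSPs on low threshold rank graphs, and theirs is
the closest algorithm to ours. Computing a convexifying diagonal by semidefinite
programming appears in~\cite{BE07}. Our guessing step is Maurey's sampling
argument~\cite{Pis81}, used as in exhaustive sampling~\cite{AKK95}. The sign
reversal in the third step underlies the proofs of Hoffman's bound~\cite{Hof70}
by Bilu~\cite{Bil06} and by Wocjan and Elphick~\cite{WE13}; the case $\delta=0$
of Lemma~\ref{lem:hoffman} follows directly from the matrix identity
in~\cite{WE13}. The idea of controlling the bottom of the spectrum by the top in
coloring algorithms is from~\cite{BHSV25}. What we add is a form of Hoffman's
argument that tolerates uncolored vertices, and the combination of these steps.

\section{Preliminaries}

Throughout, $G$ is a $d$-regular graph on $[n]$ with $d\ge1$, and $A$ is its
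adjacency matrix divided by $d$. Thus $A$ is symmetric, its rows sum to $1$, and
its eigenvalues lie in $[-1,1]$. If $\lambda\ge0$ and $\Pi$ is the orthogonal
projector onto the eigenvectors with eigenvalue above $\lambda$, then comparing
eigenvalues gives
\begin{equation}\label{eq:top}
    \lambda I+\Pi-A\succeq0 .
\end{equation}
We write $\circ$ for the entrywise product of matrices.

\begin{fact}[Schur product theorem]\label{fact:schur}
If $M\succeq0$ and $M'\succeq0$, then $M\circ M'\succeq0$.
\end{fact}

\subsection{Background on convex programming}

We use two standard solvers.

\begin{fact}\label{fact:solve}
For rational input, the following can be computed in polynomial time.
\begin{enumerate}
\item[(a)] A maximizer of a concave quadratic function over a nonempty polytope
given by linear inequalities~\cite{KTK80}.
\item[(b)] A feasible solution of a semidefinite program that is optimal up to a
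given additive error, provided we are given a ball inside the feasible region and
a ball containing it~\cite{GLS88}.
\end{enumerate}
\end{fact}

\paragraph{A quadratic program for coloring.}
For $p\in\R^{n\times q}$ with rows $p_u$, and a symmetric $n\times n$ matrix $M$,
write
\[
    M[p]=\tr(p^\top Mp)=\sum_{u,v}M_{uv}\ip{p_u,p_v}.
\]
If $M\succeq0$, this is a nonnegative convex function of $p$. Let $\cP_q$ be the
polytope of nonnegative $p\in\R^{n\times q}$ with
\[
    \sum_\sigma p_{u\sigma}\le1\ \text{ for each vertex }u,
    \qquad
    p_{u\sigma}+p_{v\sigma}\le1\ \text{ for each edge $uv$ and color $\sigma$},
\]
and let
\[
    \val(p)=\sum_{u,\sigma}p_{u\sigma}-A[p].
\]
We identify a proper $q$-coloring on $m$ vertices with its indicator matrix
$x\in\cP_q$, in which the uncolored vertices have zero rows. Then $A[x]=0$ and
$\val(x)=m$.

\subsection{Threshold rounding}

\begin{lemma}\label{lem:round}
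For $p\in\cP_q$, the sets $S_\sigma=\{u:p_{u\sigma}>\frac12\}$ form a proper
$q$-coloring on at least $2\val(p)-\frac{q}{2}n$ vertices.
\end{lemma}

\begin{proof}
The constraints of $\cP_q$ make these sets disjoint and independent. For each
edge $uv$ and color $\sigma$,
\[
    p_{u\sigma}+p_{v\sigma}-2p_{u\sigma}p_{v\sigma}
    \le\tfrac12\bigl(1+\mathbf 1[u\in S_\sigma]+\mathbf 1[v\in S_\sigma]\bigr).
\]
Indeed, if neither endpoint is in $S_\sigma$, this says
$(1-2p_{u\sigma})(1-2p_{v\sigma})\ge0$. Otherwise the right side is at least
$1\ge p_{u\sigma}+p_{v\sigma}$. Multiply by $A_{uv}$ and sum over all $u,v,\sigma$.
The rows and columns of $A$ sum to $1$, so the result is
$2\val(p)\le\frac q2n+\sum_\sigma|S_\sigma|$.
\end{proof}

\subsection{Solving a nearly convex program}

Call $(D,R)$ a \emph{convexifier} if $D\succeq0$ is diagonal, $R\succeq0$, and
$A+D+R\succeq0$.

\begin{lemma}\label{lem:opt}
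Fix $q$. Given $G$ and an integer $k\ge1$, in time $n^{O(k)}$ one can find
$p\in\cP_q$ such that
\[
    \val(p)\ge m-\tr D^*-\frac nk(\tr R^*+1)
\]
whenever $G$ has a proper $q$-coloring $x$ on $m$ vertices and $(D^*,R^*)$ is a
convexifier.
\end{lemma}

\begin{proof}
Compute a convexifier $(D,R)$ that minimizes $\tr D+\frac nk\tr R$ up to additive
error $\frac nk$. This is a semidefinite program.\footnote{Since $(I,0)$ is a
convexifier, the optimum is at most $n$, so we may add the constraints
$\tr D\le3n$ and $\tr R\le k+2n$. The feasible region then has Frobenius norm at
most $5n+k$ and contains the unit ball around $(2I,I)$, as
Fact~\ref{fact:solve}(b) requires.}
Let $Y$ be the set of averages of $k$ matrices in $\R^{n\times q}$, each of which
is zero or has a single nonzero entry, equal to $n$. Then $|Y|\le(qn+1)^k$. For
each $y\in Y$, maximize
\[
    f_y(p)=\val(p)-D[p]-R[p-y]
\]
over $\cP_q$. Fact~\ref{fact:solve}(a) applies, because the quadratic part of
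$f_y$ is $-(A+D+R)[p]$. Among these maximizers, output one with the largest
$\val(p)$.

Since $\val\ge f_y$ and $D[x]\le\tr D$, the output satisfies
\[
    \val(p)\ge f_y(x)\ge m-\tr D-R[x-y]\qquad\text{for every }y\in Y.
\]
By the choice of $(D,R)$, it remains to find $y\in Y$ with
$R[x-y]\le\frac nk\tr R$. Pick a uniformly random vertex $u$, and let $z$ have
row $u$ equal to $nx_u$ and all other rows zero, so that $\E z=x$. Let $y\in Y$ be
the average of $k$ independent copies of $z$. By independence,
\[
    \E\,R[x-y]=\frac{\E\,R[z]-R[x]}{k}
    \le\frac1k\cdot\frac1n\sum_u n^2R_{uu}\|x_u\|^2
    \le\frac nk\tr R. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: 3-coloring}

The spectral assumption enters only through the next lemma.

\begin{lemma}\label{lem:hoffman}
If $G$ is $\delta$-almost $3$-colorable and at most $r$ of its eigenvalues exceed
$\lambda\ge0$, then there is a convexifier with $\tr D\le2(\lambda+\delta)n$ and
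$\tr R\le2r$.
\end{lemma}

\begin{proof}
Let $x$ be a proper $3$-coloring on at least $(1-\delta)n$ vertices. Put
$K=x(3I_3-J_3)x^\top\succeq0$, where $J_3$ is the $3\times3$ all-ones matrix. The
entry $K_{uv}$ is $2$ if $u$ and $v$ have the same color, $-1$ if they have
different colors, and $0$ if either is uncolored.

Hence $N=A+K\circ A$ agrees with $A$ on the edges that have an uncolored endpoint,
and is zero elsewhere. Let $\Delta$ be the diagonal matrix of the row sums of $N$.
Then $\Delta\succeq0$ and $\tr\Delta\le2\delta n$. Also $N+\Delta\succeq0$, since
$w^\top(N+\Delta)w=\frac12\sum_{u,v}N_{uv}(w_u+w_v)^2$ for all $w\in\R^n$.

With $\Pi$ as in~\eqref{eq:top}, set $D=\lambda K\circ I+\Delta$ and
$R=K\circ\Pi$. By Fact~\ref{fact:schur}, we have $R\succeq0$ and
\[
    A+D+R=K\circ(\lambda I+\Pi-A)+(N+\Delta)\succeq0 .
\]
Finally, $0\le K_{uu}\le2$ gives $D\succeq0$, $\tr D\le2\lambda n+2\delta n$ and
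$\tr R\le2\tr\Pi\le2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:opt} with $q=3$ and $k=\lceil10r/\eps\rceil$, which takes
time $n^{O(r/\eps)}$. Using the convexifier of Lemma~\ref{lem:hoffman} with
$\lambda=\eps/10$, we get
\[
    \frac{\val(p)}n\ge(1-\delta)-2\Bigl(\frac\eps{10}+\delta\Bigr)-\frac{2r+1}{k}
    \ge1-3\delta-\frac\eps2 .
\]
Lemma~\ref{lem:round} now properly colors at least
$2\val(p)-\frac32n\ge(\frac12-\eps-6\delta)n$ vertices.
\end{proof}

\begin{remark}
The constant $\frac12$ arises as $2-\frac q2$ at $q=3$. At $q=4$ the guarantee of
Lemma~\ref{lem:round} is empty, as the hardness result of~\cite{BHK25} predicts.
\end{remark}

\begin{remark}
Instead of enumerating $Y$, one can sample $2k$ vertices and try all $4^{2k}$
possibilities for their rows of $x$. By Markov's inequality, the right guess has
$R[x-y]\le\frac nk\tr R$ with probability at least $1/2$. This gives a randomized
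algorithm for Theorem~\ref{thm:main} that runs in time $2^{O(r/\eps)}n^{O(1)}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:is}: large independent set}

This section is not needed for Theorem~\ref{thm:main}. With no coloring
available, we obtain a convexifier from the following bound
of~\cite[Section~4]{BHSV25}, whose argument we include. It holds for every regular
graph, but it squares the eigenvalue threshold. Using it in place of
Lemma~\ref{lem:hoffman} would therefore give Theorem~\ref{thm:main} only with a
threshold of order $\eps^2$.

\begin{lemma}[\cite{BHSV25}]\label{lem:bottom}
Let $\tau>0$. If at most $r$ eigenvalues of $A$ exceed $\tau^2/2$, then at most
$4r/\tau^4$ are below $-\tau$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projector onto the eigenvectors with eigenvalue below
$-\tau$, and assume that its rank $t$ is positive. Put $w_u=\sqrt{P_{uu}}$ and
$M_{uv}=P_{uv}^2/(w_uw_v)$, with $0/0=0$. Then $M\succeq0$ by
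Fact~\ref{fact:schur}, and $\tr M=\|w\|^2=t$. Since $|P_{uv}|\le w_uw_v$, we also
have $\|M\|_F^2\le\|P\|_F^2=t$. By Cauchy--Schwarz,
\[
    (\tau t)^2\le\Bigl(\sum_{u,v}A_{uv}|P_{uv}|\Bigr)^2
    \le\tr(AM)\cdot w^\top Aw\le t\,\tr(AM).
\]
On the other hand, \eqref{eq:top} with $\lambda=\tau^2/2$ gives
$\tr(AM)\le\lambda t+\|\Pi\|_F\|M\|_F\le\tau^2t/2+\sqrt{rt}$. Therefore
$\tau^2t/2\le\sqrt{rt}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:is}]
Let $\tau=\eps/4$, so that $\tau^2/2=\eps^2/32$, and let $P$ be the projector
above. Comparing eigenvalues shows that $(\tau I,P)$ is a convexifier, and
$\tr P\le4r/\tau^4$ by Lemma~\ref{lem:bottom}. Lemma~\ref{lem:opt} with $q=1$ and
$k=\lceil(4r/\tau^4+1)/\tau\rceil=O(r/\eps^5)$ yields $p$ with
$\val(p)\ge(\frac12-\delta-2\tau)n$. Lemma~\ref{lem:round} turns it into an
independent set of size at least $2\val(p)-\frac n2\ge(\frac12-2\delta-\eps)n$.
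\end{proof}

\end{document}
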